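\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fe{{\mathfrak e}}
\def\fh{{\mathfrak h}}

\title{Heavy neutrinos and Higgs inflation in Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the gravitational and Higgs couplings of the noncommutative geometry Standard Model as exact functions of the Majorana masses, with a remainder that is uniform in these masses. The coupling $\xi_0$ of the Higgs field to curvature turns out not to be fixed at its conformal value. With no new fields, and at any fixed cutoff scale, we construct cutoff functions for which the full spectral action reproduces the action of Higgs inflation, together with a Weyl term, up to a relative error $O(\xi_0^{-2})$. This gives slow-roll inflation with $n_s\simeq 0.966$, $r\simeq 0.003$ and an amplitude that can be matched to observation. These cutoff functions change sign, and we show that this is necessary: a nonnegative cutoff function does not even allow a light Higgs field. It also excludes negative gravity. For decreasing cutoff functions we find the sharp range of the Higgs quartic coupling, which contains the value required by a Higgs mass of $125$ GeV.
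\end{abstract}

\tableofcontents

\section{Introduction}

In the model of Chamseddine, Connes and Marcolli \cite{CCM}, gravity and the Standard Model with right handed neutrinos both come from the spectral action $\Tr f(D_A/\Lambda)$ of \cite{CC1}. The gravitational couplings then depend on the Yukawa matrices and on the Majorana mass matrix $M$. Marcolli and Pierpaoli \cite{MP} used this dependence to build models of the early universe with variable gravitational and cosmological constants, including periods of negative gravity and a slow-roll phase driven by the Higgs field. They left open whether these effects survive beyond the truncated expansion of the action. They also asked, in \S 4.10 of \cite{MP}, whether the coupling $\xi_0$ of the Higgs field to curvature can differ from the conformal value $1/12$.

The second question is decisive for inflation. Higgs inflation \cite{BS} needs a large coupling of the opposite sign, and the plateau potential written in \cite{MP} also corresponds to that opposite sign. The possibility of Higgs inflation in the spectral action was raised in \cite{NS} as well. Buck, Fairbairn and Sakellariadou \cite{BFS} then showed that the conformally coupled model has no slow-roll region at tree level, and that the flat regions produced by two-loop running are incompatible with observation. Other boundary conditions for the running were studied in \cite{KM}. Slow-roll potentials were obtained nonperturbatively in \cite{MPT}, but for a scalar introduced by the replacement $D^2\mapsto D^2+\phi^2$. Separately, the model predicts a Higgs mass near $170$ GeV, and the usual remedy is an additional scalar \cite{St,CC3}. We know of no derivation of viable Higgs inflation from the spectral action of \cite{CCM}.

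The expansion used in \cite{CCM,MP,BFS} is taken for $\Lambda\to\infty$ with $M$ fixed. Its applications lie outside this regime. A light Higgs field is obtained in \cite{CCM} with $M$ of the order of $\Lambda$, and the sign change of the Newton constant in \cite{MP} occurs with $M$ several hundred times larger than $\Lambda$. We therefore compute the coefficients for arbitrary $M/\Lambda$ (Theorem \ref{coeffthm}). They involve the values of the cutoff function at the Majorana masses, and $\xi_0$ is in general not conformal.

Our main result is Theorem \ref{mainthm}. It keeps the geometry of \cite{CCM} and any given scale $\Lambda$. For every large $\zeta$ it provides a cutoff function, and a Yukawa coupling for one heavy neutrino, such that $\xi_0=-\zeta$ while the Newton constant, the cosmological constant and the Higgs potential take prescribed values. At the field strengths and curvatures of inflation, the \emph{untruncated} action differs from that of Higgs inflation with a Weyl term by a relative error $O(\zeta^{-2})$. The observed amplitude of the perturbations corresponds to $\zeta$ of order $10^3$.

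These cutoff functions are finely tuned and take large negative values, whereas $f$ is assumed positive in \cite{MP}. We show that positivity has to be given up in any case. For $f\geq 0$ the Higgs mass parameter is at least of the order of the Planck mass, and the Newton constant never changes sign, for any value of the Higgs field and any renormalization group trajectory (Proposition \ref{posprop}). We also determine which couplings can be reached with one heavy neutrino (Proposition \ref{sumprop}), and the range of the quartic coupling for decreasing cutoff functions (Proposition \ref{quarticprop}).

Several ingredients come from earlier work. The exact treatment of a constant Higgs field is due to Chamseddine and Connes \cite{CC2}, who also suggested that the shape of $f$ could affect the Higgs mass. Kurkov, Lizzi, Sakellariadou and Watcharangkool \cite{KLSW} observed that the exact potential has no minimum for non-increasing cutoff functions. Part (2) of Proposition \ref{posprop} extends this to all $f\geq 0$ and all see-saw matrices. The second order computation in \S\ref{coeffSec} follows the methods of \cite{ILV,vS}. Dimension six terms with large coefficients were considered in \cite{DLVV}, and cutoff functions of indefinite sign appear in \cite{EI}. The slow-roll analysis of the limiting action is that of \cite{BS}.

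\section{The spectral action and its gravitational parameters}

\subsection{The Dirac operator of the model}

Let $X$ be a closed Riemannian spin manifold of dimension four, with volume form $dv$. As in \cite{CCM,MP}, $R$ denotes minus the scalar curvature, so that attractive gravity corresponds to a positive coefficient of $R$ in the Euclidean action. The finite Hilbert space is $\cH_F=\C^{96}$, and the Dirac operator with inner fluctuations is
\begin{equation}\label{Dirac}
D_A=D_\nabla+\gamma_5\otimes D_F(H),\qquad D_F(H)=\Phi(H)+\Lambda T .
\end{equation}
Here $D_\nabla$ is the Dirac operator coupled to the gauge fields. The Yukawa term $\Phi(H)$ is real-linear in the Higgs doublet $H$ and connects weak doublets with singlets. The Majorana term $\Lambda T$ acts only on the right handed neutrinos and their conjugates, and commutes with the gauge group.

We choose a basis with $M={\rm diag}(M_1,M_2,M_3)$ and $M_j\geq 0$. The eigenvalues of $D_F(H)$ are plus and minus the singular values of the following matrices: $Y_e|H|/\sqrt2$, counted twice; $Y_u|H|/\sqrt2$ and $Y_d|H|/\sqrt2$, counted six times each; and the see-saw matrix
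\begin{equation}\label{seesaw}
\cM(H)=\begin{pmatrix}0&m^T\\ m&M\end{pmatrix},\qquad m=Y_\nu|H|/\sqrt2 ,
\end{equation}
counted once. The rows of $Y_\nu$ are indexed by the right handed neutrinos.

\subsection{Yukawa parameters and the cutoff function}

We set
$$ u_j=M_j^2/\Lambda^2,\qquad K=Y_\nu Y_\nu^\dag,\qquad y_j^2=K_{jj}, $$
and collect the charged fermions in
\begin{align*}
\fa_c&=\Tr(Y_e^\dag Y_e+3Y_u^\dag Y_u+3Y_d^\dag Y_d),\\
\fb_c&=\Tr((Y_e^\dag Y_e)^2+3(Y_u^\dag Y_u)^2+3(Y_d^\dag Y_d)^2).
\end{align*}
The parameters of \cite{MP} are $\fa=\fa_c+\Tr K$, $\fb=\fb_c+\Tr K^2$, $\fc=\sum M_j^2$ and $\fe=\sum y_j^2M_j^2$.

A \emph{cutoff function} is a real, even Schwartz function $f$ with $f_0=f(0)>0$. For $u\geq 0$ we put
$$ F(u)=f(\sqrt u),\qquad F_1(u)=\int_u^\infty F,\qquad F_2(u)=\int_u^\infty F_1 . $$
The usual moments are $f_2=F_1(0)/2$ and $f_4=F_2(0)/2$. Square brackets denote divided differences, as in $F_1[a,b]=(F_1(a)-F_1(b))/(a-b)$, extended by continuity to equal arguments.

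\subsection{The form of the asymptotic expansion}

The action derived in \cite{CCM} has the form
\begin{equation}\label{S}
\begin{split}
S=S_{YM}+\int_X\Big(&\gamma_0+\frac{R}{2\kappa_0^2}+\alpha_0\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\tau_0\,R^*R^*\\
&+\frac Z2|DH|^2-\mu_0^2|H|^2-\xi_0R|H|^2+\lambda_0|H|^4\Big)dv .
\end{split}
\end{equation}
The Yang--Mills term $S_{YM}$ gives $f_0=\pi^2/(2g^2)$, where $g$ is the unified gauge coupling. If $Z>0$, we can arrange $Z=1$ by rescaling $H$ and the Yukawa matrices inversely. The latter are then the physical Yukawa couplings, and the quartic coupling in the usual Standard Model normalization is $4\lambda_0$.

With $M$ fixed and $\Lambda\to\infty$, one has in particular \cite{CCM}
\begin{equation}\label{old}
\frac1{\kappa_0^2}=\frac{96f_2\Lambda^2-f_0\fc}{12\pi^2},\qquad Z=\frac{\fa}{4g^2},\qquad \xi_0=\frac Z{12},\qquad \lambda_0=\frac{\fb}{16g^2}.
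\end{equation}

\section{Running parameters across the see-saw scales}

\subsection{A uniform local expansion}

We need the semiclassical functional calculus, as in Chapter 8 of \cite{DS}, with constants that do not depend on the Majorana masses. We include the argument for this reason.

\begin{lem}\label{local}
Fix a metric and a gauge field in a finite dimensional unitary representation. Let $T$ be a Hermitian matrix commuting with the representation, let $\Phi$ be a smooth Hermitian endomorphism, and put $\cD=D_\nabla+\gamma_5\otimes\Phi$. For every $J\geq 5$ there are $k$ and $C$, independent of $T$, $\Phi$ and $f$, such that for $0<\hbar\leq1$
\begin{equation}\label{localeq}
\Big|\Tr f(\hbar\cD+\gamma_5\otimes T)-\sum_{j<J}\hbar^{j-4}\int_X a_j\,dv\Big|\leq C\,\hbar^{J-4}(1+\|\Phi\|_{C^k})^J\|f\|_k .
\end{equation}
Here $f$ is any Schwartz function and $\|f\|_k$ is a Schwartz seminorm. The $a_j$ are invariant local polynomials of weight $j$, where derivatives, connections and $\Phi$ have weight one. Their coefficients depend only on $T$ and, linearly, on $f$. The expansion can be differentiated in a parameter multiplying $\Phi$.
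\end{lem}

\proof
Put $P=\hbar\cD+\gamma_5\otimes T$. In a chart, with an orthonormal spin frame and a local gauge, $P$ has the Hermitian symbol
$$ \sigma(x,p)=\gamma^\mu(x)p_\mu+\gamma_5\otimes T,\qquad \sigma^2=|p|^2+T^2 . $$
For $0<|\Im z|\leq 1$, the matrix $q_0=(\sigma-z)^{-1}$ therefore satisfies $\|q_0\|\leq C\langle z\rangle|\Im z|^{-1}\langle p\rangle^{-1}$ with $C$ independent of $T$. The derivatives of $\sigma$ do not contain $T$ either.

Define $q_{j+1}=-q_0\,\cD q_j$, with $\cD$ acting in $x$. By induction, $q_j$ is a symbol of order $-1-j$ and a polynomial of degree at most $j$ in $\Phi$ and its derivatives. Its seminorms are bounded, uniformly in $T$, by $(1+\|\Phi\|_{C^k})^j$ times powers of $\langle z\rangle/|\Im z|$. We have the exact identity
$$ (P-z)\,{\rm Op}_\hbar\Big(\sum_{j<J}\hbar^jq_j\Big)=1+\hbar^J\,{\rm Op}_\hbar(\cD q_{J-1}). $$

Patch these operators with a partition of unity. The additional errors involve cutoffs with disjoint supports, and are $O(\hbar^\infty)$ by integration by parts in $p$. We obtain $Q(z)$ with $(P-z)Q(z)=1+E(z)$. Since $\cD q_{J-1}$ has order $-J<-4$, the trace norm of $E(z)$ is at most
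$$ C\hbar^{J-4}(1+\|\Phi\|_{C^k})^J(\langle z\rangle/|\Im z|)^n $$
for some $n$.

Now insert $(P-z)^{-1}=Q-(P-z)^{-1}E$ in the Helffer--Sj\"ostrand formula
$$ f(P)=\frac1\pi\int\bar\partial\tilde f(z)\,(P-z)^{-1}\,d^2z . $$
The almost analytic extension $\tilde f$ is supported in $|\Im z|\leq1$, and $\bar\partial\tilde f=O(|\Im z|^l\langle z\rangle^{-l})$ for all $l$. The term with $E$ gives the right hand side of \eqref{localeq}. Each $q_j$ is holomorphic in $|\Re z|<|p|$, so its integral against $\bar\partial\tilde f$ decays rapidly in $p$. Taking the trace and integrating in $p$ gives $a_j$.

Each application of $\cD$ raises the weight by one. The same argument for $\Tr(\chi f(P))$, with $\chi\in C^\infty(X)$, shows that $a_j$ is independent of the chart, frame and gauge. Differentiation in a parameter multiplying $\Phi$ only adds finitely many resolvent factors to the estimates.
\endproof

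For $T=0$ and $f$ even, this is the usual expansion \cite{CC1}. The odd terms vanish, and for even $j\geq4$ the term $a_j$ is the heat coefficient of $\cD^2$ multiplied by $(-1)^{j/2}F^{(j/2-2)}(0)$.

\subsection{The coefficients for arbitrary Majorana masses}\label{coeffSec}

\begin{thm}\label{coeffthm}
Fix $f$, the Yukawa matrices, the metric, the gauge fields and $H$. Then $\Tr f(D_A/\Lambda)=S+O(\Lambda^{-2})$ as $\Lambda\to\infty$, uniformly in $M$. Here $S$ is \eqref{S}, with $S_{YM}$ unchanged and
\begin{align*}
\gamma_0&=\frac{\Lambda^4}{4\pi^2}\Big(90F_2(0)+2\sum_jF_2(u_j)\Big),\\
\kappa_0^{-2}&=\frac{\Lambda^2}{24\pi^2}\Big(90F_1(0)+2\sum_jF_1(u_j)\Big),\\
\alpha_0&=-\frac{18}{11}\tau_0=-\frac1{320\pi^2}\Big(90f_0+2\sum_jF(u_j)\Big),\\
Z&=\frac1{2\pi^2}\Big(f_0\fa_c+\sum_jy_j^2\,\cC(u_j)\Big),\qquad \cC(u)=2\int_0^1sF(su)\,ds,\\
\mu_0^2&=\frac{\Lambda^2}{2\pi^2}\Big(\fa_cF_1(0)+\sum_jy_j^2F_1(u_j)\Big),\\
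\xi_0&=\frac1{24\pi^2}\Big(f_0\fa_c+\sum_jy_j^2F(u_j)\Big),\\
\lambda_0&=\frac1{8\pi^2}\Big(f_0\fb_c-\sum_{j,k}\big(|K_{jk}|^2F_1[u_j,u_k]+\sqrt{u_ju_k}\,\Re(K_{jk}^2)\,F_1[0,u_j,u_k]\big)\Big).
\end{align*}
\end{thm}

\proof
Apply Lemma \ref{local} with $\hbar=1/\Lambda$ and $J=6$. By gauge invariance each $a_j$ is even in $H$. A term of odd weight thus has an odd number of tensor indices, so $a_1=a_3=a_5=0$. By invariant theory \cite{Gil}, the only terms of weight at most four that involve $H$ are, up to divergences, $|H|^2$, $R|H|^2$, $|H|^4$ and $|DH|^2$. We find the coefficients by evaluating on special fields.

\smallskip
\emph{Vanishing Higgs field.} Here $D_A^2=D_\nabla^2+\Lambda^2T^2$. The gauge fields act only on the kernel of $T$, so $S_{YM}$ is unchanged. A neutral state with $T^2=u$ contributes the usual expansion for the function $F(\cdot+u)$, namely
\begin{equation}\label{onestate}
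\frac1{4\pi^2}\int_X\Big(\Lambda^4F_2(u)+\frac{\Lambda^2}{12}F_1(u)R+\frac{F(u)}{240}\big(\tfrac{11}6R^*R^*-3C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\big)\Big)dv .
\end{equation}
The eigenvalues of $T^2$ are the $u_j$, twice each, and $90$ zeros. This gives $\gamma_0$, $\kappa_0$, $\alpha_0$ and $\tau_0$.

\smallskip
\emph{Constant Higgs field, no gauge field.} Now $D_A^2=D_X^2+D_F(H)^2$. By \eqref{onestate}, the coefficients of $1$ and of $R/2$ are
\begin{equation}\label{VW}
V(H)=\frac{\Lambda^4}{4\pi^2}\tr\,F_2\Big(\frac{D_F(H)^2}{\Lambda^2}\Big),\qquad
\kappa_H^{-2}=\frac{\Lambda^2}{24\pi^2}\tr\,F_1\Big(\frac{D_F(H)^2}{\Lambda^2}\Big).
\end{equation}
We expand these in $x=|H|^2/(2\Lambda^2)$, in units with $\Lambda=1$. Eliminating the left handed neutrinos by a Schur complement gives
$$ d_x(z):=\det(z-\cM^\dag\cM)=\det\begin{pmatrix}z-xK&-\sqrt z\,M\\ -\sqrt z\,M&z-x\bar K\end{pmatrix}. $$
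At $x=0$ the inverse of the matrix on the right has diagonal blocks $(z-M^2)^{-1}$ and off-diagonal blocks $z^{-1/2}M(z-M^2)^{-1}$. Hence, for large $|z|$,
$$ \log\frac{d_x(z)}{d_0(z)}=-2x\sum_j\frac{y_j^2}{z-u_j}-x^2\sum_{j,k}\frac{|K_{jk}|^2+z^{-1}\sqrt{u_ju_k}\,\Re(K_{jk}^2)}{(z-u_j)(z-u_k)}+O(x^3). $$
Let $\Psi$ be a polynomial. Multiplying by $-\Psi'(z)/(2\pi i)$ and integrating over a large circle gives the change in $\tr\,\Psi(\cM^\dag\cM)$. Counting this twice and adding the charged fermions, we get
\begin{align*}
\tr\,\Psi(D_F^2)={}&90\Psi(0)+2\sum_j\Psi(u_j)+4x\Big(\fa_c\Psi'(0)+\sum_jy_j^2\Psi'(u_j)\Big)+2x^2\fb_c\Psi''(0)\\
&+2x^2\sum_{j,k}\big(|K_{jk}|^2\Psi'[u_j,u_k]+\sqrt{u_ju_k}\,\Re(K_{jk}^2)\Psi'[0,u_j,u_k]\big)+O(x^3).
\end{align*}
The Taylor coefficients on both sides are continuous in $\Psi$ for the $C^\infty$ topology, so the formula holds for smooth $\Psi$. Taking $\Psi=F_2$ gives $\mu_0^2$ and $\lambda_0$. Taking $\Psi=F_1$ gives $\xi_0$.

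\smallskip
\emph{A plane wave on a flat torus.} Let $H$ be proportional to $\cos(p\cdot x)$, again with $\Lambda=1$. Then
$$ D_A^2=D_X^2+T^2+Q+\Phi^2,\qquad Q=\{T,\Phi\}+[D_X,\Phi]\gamma_5 . $$
At second order in $H$, the contribution of $\Phi^2$ does not depend on $p$. The contribution of $Q$ is $\frac12\sum F'[e_m,e_n]|Q_{mn}|^2$, where the $e_n$ are the eigenvalues of $D_X^2+T^2$.

Let $t_a$ be the eigenvalues of $T$. We take the spinor trace and replace the sum over momenta by an integral, which by Poisson summation does not change the asymptotic expansion. Per unit volume, and with $|\Phi_{ab}|^2$ averaged over the torus, this gives
$$ 2\sum_{a,b}|\Phi_{ab}|^2\big((t_a+t_b)^2+p^2\big)\int\frac{d^4q}{(2\pi)^4}\,F'[(q+p)^2+t_a^2,\,q^2+t_b^2]. $$
Write $F'[e,e']=\int_0^1F''(se+(1-s)e')\,ds$ and shift $q$ by $sp$. Since $\int F''(q^2+v)\,d^4q=\pi^2F(v)$, the expression becomes
$$ \frac1{8\pi^2}\sum_{a,b}|\Phi_{ab}|^2\big((t_a+t_b)^2+p^2\big)\int_0^1F\big(st_a^2+(1-s)t_b^2+s(1-s)p^2\big)\,ds . $$
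If $\Phi_{ab}\neq0$, one of the two states is a weak doublet and has $t=0$. If the other has $t^2=u$, the coefficient of $p^2$ in the summand is $|\Phi_{ab}|^2$ times
$$ \int_0^1\big(F(su)+s(1-s)uF'(su)\big)\,ds=\cC(u), $$
by an integration by parts. The sum of the $|\Phi_{ab}|^2$ is $2y_j^2|H|^2$ over the pairs containing the $j$-th right handed neutrino or its conjugate, and $2\fa_c|H|^2$ over the others. As $\cC(0)=f_0$, we obtain $Z$.
\endproof

If $F$ is constant on $[0,\max u_j]$, these formulas reduce to those of \cite{CCM}, including \eqref{old}. In general $\xi_0$ involves the value $F(u_j)$, while $Z$ involves the average $\cC(u_j)$. Thus $\xi_0/Z$ depends on $\Lambda$ and differs from $1/12$, which answers the question of \cite{MP}. When $M_j/\Lambda\to\infty$ the terms with $u_j$ in $\kappa_0^{-2}$, $Z$ and $\xi_0$ tend to zero, so the see-saw thresholds are crossed smoothly.

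\subsection{One heavy neutrino}\label{oneSec}

We now take one Majorana mass at the cutoff scale and the other two well below it. More precisely, we fix $0<\delta<1$ and assume
\begin{equation}\label{oneheavy}
M_1=\Lambda,\qquad u_2,u_3\leq\delta,\qquad F=f_0\text{ on }[0,\delta],\qquad K_{12}=K_{13}=0 .
\end{equation}
The two lighter neutrinos remain free to produce the observed oscillations. We write $y=y_1>0$, and denote by $\fa',\fb',\fc',\fe'$ the parameters $\fa,\fb,\fc,\fe$ with the heavy neutrino omitted. Put
$$ \beta_0=\frac{F(1)}{f_0},\qquad\beta_1=\frac1{f_0}\int_0^1F(u)\,du,\qquad\beta_2=\frac2{f_0}\int_0^1uF(u)\,du,\qquad s=\frac{2f_2\Lambda^2}{f_0}. $$
We have $F_1(1)=F_1(0)-f_0\beta_1$, $F_1[1,1]=-f_0\beta_0$ and $F_1[0,1,1]=f_0(\beta_1-\beta_0)$. Theorem \ref{coeffthm} therefore gives
\begin{equation}\label{five}
\begin{aligned}
4g^2Z&=\fa'+y^2\beta_2,\\
48g^2\xi_0&=\fa'+y^2\beta_0,\\
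16g^2\lambda_0&=\fb'+y^4(2\beta_0-\beta_1),\\
24g^2\kappa_0^{-2}&=48s-\fc'-\Lambda^2\beta_1,\\
4g^2\mu_0^2&=(\fa'+y^2)s-\fe'-y^2\Lambda^2\beta_1 .
\end{aligned}
\end{equation}

\begin{prop}\label{sumprop}
Fix $g$, the Yukawa matrices and the Majorana masses as in \eqref{oneheavy}. Real values of $\gamma_0,\kappa_0^{-2},\mu_0^2,\xi_0,\lambda_0$, together with $Z=1$, are produced by a cutoff function satisfying \eqref{oneheavy} if and only if
\begin{multline}\label{sumrule}
(\fa'+y^2)(24g^2\kappa_0^{-2}+\fc')-48(4g^2\mu_0^2+\fe')\\
=\frac{\Lambda^2}{y^4}(47y^2-\fa')\big(\fb'-16g^2\lambda_0+2y^2(48g^2\xi_0-\fa')\big).
\end{multline}
The function $f$ can be taken with compact support, depending affinely on $\beta_0,\beta_1,\beta_2,f_2,f_4$.
\end{prop}

\proof
The first three equations of \eqref{five} determine $\beta_2$, $\beta_0$ and $\beta_1$, and $y^4\beta_1$ is the last factor in \eqref{sumrule}. The fourth determines $s$. Eliminating $s$ shows that the fifth is then equivalent to \eqref{sumrule}.

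For $j=2,3$ we have $F_2(u_j)=2f_4-2f_2u_j+f_0u_j^2/2$, while $F_2(1)=2f_4-2f_2+f_0(\beta_1-\beta_2/2)$. So $\gamma_0$ equals $48f_4\Lambda^4/\pi^2$ plus terms already determined, and any value of $\gamma_0$ fixes $f_4$.

It remains to realize the five numbers $\beta_0,\beta_1,\beta_2,f_2,f_4$. Up to constants, they are the pairings of $F$ with the Dirac mass at $1$ and with the functions $1_{[0,1]}$, $u1_{[0,1]}$, $1$, $u$. These are linearly independent distributions on $(\delta,\infty)$, so they have a dual family $G_1,\dots,G_5\in C_c^\infty(\delta,\infty)$. Fix a smooth, compactly supported $F^{(0)}$ equal to $f_0$ on $[0,\delta]$, and take $F=F^{(0)}+\sum c_iG_i$.
\endproof

\section{Consequences for the early universe}

Throughout this section $Z=1$. As in \cite{MP,BFS}, the cosmology is read from the Lorentzian continuation of the local action.

\subsection{The effective gravitational and cosmological constants}

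The expressions \eqref{VW} are exact in $H$ as well as in $M$. They control the Newton constant $\kappa_H^2/(8\pi)$ and the vacuum energy in any region where the Higgs field is constant.

\begin{prop}\label{posprop}
Let $f\geq0$. The following hold for all $\Lambda$ and all Yukawa and Majorana matrices.
\begin{enumerate}
\item The Majorana masses change $\kappa_0^{-2}$ by at most one part in sixteen:
$$ \frac{15}{16}\cdot\frac{8f_2\Lambda^2}{\pi^2}\leq\kappa_0^{-2}\leq\frac{8f_2\Lambda^2}{\pi^2}. $$
\item Both $\kappa_H^{-2}$ and $V(H)$ are nonnegative and non-increasing in $|H|$. If $f>0$ and $\fa_c>0$, they are positive and strictly decreasing.
\item The Higgs mass parameter satisfies $\kappa_0^2\mu_0^2\geq\fa_c/8$.
\item If also $f\leq f_0$, then $\kappa_H^4V(H)\geq\frac32g^2$ wherever $\kappa_H^{-2}>0$.
\end{enumerate}
\end{prop}

\proof
The functions $F_1$ and $F_2$ are nonnegative and non-increasing. In particular $0\leq F_1(u_j)\leq F_1(0)$, which gives (1). It also gives $\mu_0^2\geq\Lambda^2\fa_cF_1(0)/(2\pi^2)$ and $\kappa_0^{-2}\leq4\Lambda^2F_1(0)/\pi^2$, hence (3).

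For $0\leq\theta\leq1$ we have $\cM(\theta H)=\Theta\,\cM(H)\,\Theta$, where $\Theta={\rm diag}(\theta,\theta,\theta,1,1,1)$ is a contraction. So every singular value of $\cM(H)$ is non-decreasing in $|H|$. The charged masses are proportional to $|H|$, and (2) follows from \eqref{VW}.

If $F\leq f_0$, then $F_1(u)^2=2\int_u^\infty FF_1\leq2f_0F_2(u)$. By the Cauchy--Schwarz inequality for the $96$ eigenvalues, $(\tr F_1)^2\leq192f_0\,\tr F_2$. Therefore
$$ \kappa_H^4V=144\pi^2\frac{\tr F_2}{(\tr F_1)^2}\geq\frac{3\pi^2}{4f_0}=\frac32g^2 , $$
which is (4).
\endproof

For the positive cutoff functions assumed in \cite{MP}, the negative gravity regimes and gravity balls of \S\S 4.6 and 4.8 there are thus effects of the truncation. No choice of boundary conditions for the running can restore them. By (4), a slow-roll phase with $0\leq f\leq f_0$ would have a tensor amplitude $2\kappa_H^4V/(3\pi^2)\geq g^2/\pi^2$, while the observed bound is below $10^{-10}$ \cite{BK}.

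Since $\fa_c\simeq0.5$ at unification, (3) makes $\mu_0$ at least about a quarter of the reduced Planck mass. A light Higgs field in the action \eqref{S} therefore requires $f$ to change sign, whether or not one is interested in inflation.

\subsection{The Higgs quartic coupling}

Changing $F$ on $(1,\infty)$ adjusts $f_2$ and $f_4$ and has no effect on the dimensionless couplings. It is then natural to ask what these couplings can be when $F$ has the usual shape on $[0,1]$.

\begin{prop}\label{quarticprop}
Assume \eqref{oneheavy}, and let $\Delta=4g^2-\fa'$ satisfy $0<\Delta<y^2$. If $F$ is nonnegative and non-increasing on $[0,1]$, then
$$ \frac{\fa'}{48g^2}\leq\xi_0\leq\frac1{12},\qquad \fb'-y^3\sqrt\Delta\ \leq\ 16g^2\lambda_0\ \leq\ \fb'+y^2\Delta . $$
Every $\lambda_0$ strictly between these bounds is attained by a nonnegative, non-increasing $F$, provided $\delta$ is small enough.
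\end{prop}

\proof
The condition $Z=1$ means $\beta_2=c:=\Delta/y^2$. Monotonicity gives $0\leq\beta_0\leq\beta_2\leq\beta_1$. Among functions with $0\leq F\leq f_0$ and given $\beta_1$, the smallest $\beta_2$ is attained by $f_01_{[0,\beta_1]}$, so $\beta_1^2\leq\beta_2$. Hence $0\leq\beta_0\leq c$ and $-\sqrt c\leq2\beta_0-\beta_1\leq c$. The bounds follow from \eqref{five}.

The step functions $f_01_{[0,\sqrt c]}$ and $cf_01_{[0,2]}$ have $\beta_2=c$ and give the two extreme values of $2\beta_0-\beta_1$. Approximate each by smooth non-increasing functions equal to $f_0$ near $0$, adjusting the position or the height of the step to keep $\beta_2=c$. Convex combinations of these fill the open interval.
\endproof

The value \eqref{old}, which leads to a Higgs mass near $170$ GeV, is the upper endpoint in the limit $y^2\to\Delta$. With $g=0.52$ and a top Yukawa coupling $0.41$, neglecting the other terms in $\fa'$ and $\fb'$, the interval for $4\lambda_0$ in this limit is about $(-0.23,0.39)$. The measured Higgs mass corresponds to a value close to zero at the unification scale \cite{But}. It can thus be accommodated, together with the top mass, without an additional scalar.

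\subsection{An obstruction to slow roll}

Write $h=|H|$, and take $\kappa_0^2>0$, $\lambda_0>0$ and $\gamma_0=\mu_0=0$ in \eqref{S}. Put $\Omega=1-2\xi_0\kappa_0^2h^2$. Where $\Omega>0$, the potential and the canonical field $\chi$ in the Einstein frame are
\begin{equation}\label{Einstein}
V_E=\frac{\lambda_0h^4}{\Omega^2},\qquad\Big(\frac{d\chi}{dh}\Big)^2=\frac{1-2\xi_0(1-12\xi_0)\kappa_0^2h^2}{\Omega^2}.
\end{equation}
Since $d\log V_E/dh=4/(h\Omega)$, the first slow-roll parameter is, as in \cite{BFS},
\begin{equation}\label{eps}
\epsilon=\frac{8}{\kappa_0^2h^2\big(1-2\xi_0(1-12\xi_0)\kappa_0^2h^2\big)}.
\end{equation}
The tree level obstruction of \cite{BFS} extends from $\xi_0=1/12$ to the following case.

\begin{prop}\label{nogoprop}
Suppose that $\fa_c>g^2$, as is the case for the measured top mass, and that $F(u_j)\geq0$ for $j=1,2,3$. Then \eqref{eps} satisfies $\epsilon>1$ wherever $\Omega>0$.
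\end{prop}

\proof
Theorem \ref{coeffthm} gives $\xi_0\geq\fa_c/(48g^2)>1/48$. With $w=1-\Omega\in(0,1)$, we have $\epsilon=16\xi_0/(w-w^2+12\xi_0w^2)$. Finally,
$$ \xi_0(16-12w^2)>\tfrac13-\tfrac14w^2=w-w^2+\tfrac34(w-\tfrac23)^2\geq w-w^2 , $$
which gives $\epsilon>1$.
\endproof

\subsection{Higgs inflation from the full spectral action}

By Proposition \ref{nogoprop}, $F$ has to be negative at one of the Majorana masses. We now show that inflation can be obtained in this way. The main issue is the error term, because $f$ must be large and the Higgs field during inflation is much larger than the Hubble rate.

For $\xi_0=-\zeta$, inflation takes place at $h\propto\zeta^{-1/2}$, with a Hubble rate proportional to $\zeta^{-1}$. We therefore consider vanishing gauge fields and
\begin{equation}\label{scaling}
g_{\mu\nu}=\zeta^2\hat g_{\mu\nu},\qquad H=h\,e,\qquad h=\zeta^{-1/2}\hat h,
\end{equation}
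where $\hat g_{\mu\nu}$ is any metric on $X$, $\hat h$ is any smooth real function, and $e$ is a fixed unit doublet.

\begin{thm}\label{mainthm}
Fix $g$, $\Lambda$, $\delta$, the Yukawa couplings of the charged fermions and of the two lighter neutrinos, real numbers $\gamma$ and $\mu^2$, and $\kappa,\lambda>0$. Assume that
$$ \ell:=\fb'-16g^2\lambda>0 , $$
and let $M_1=\Lambda$ and $M_2,M_3=O(\Lambda/\zeta)$. For every sufficiently large $\zeta$ there are a coupling $y$, with
$$ y^2=\frac{\ell}{96g^2\zeta}+O(\zeta^{-2}), $$
and a compactly supported cutoff function $f_\zeta$ satisfying \eqref{oneheavy}, with the following properties.
\begin{enumerate}
\item The coefficients of \eqref{S} are
$$ Z=1,\quad\gamma_0=\gamma,\quad\kappa_0=\kappa,\quad\mu_0^2=\mu^2,\quad\lambda_0=\lambda,\quad\xi_0=-\zeta, $$
and $\alpha_0=72g^2\zeta^2/(5\ell)+O(\zeta)$.
\item On the configurations \eqref{scaling}, as $\zeta\to\infty$,
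$$ \Tr f_\zeta(D_A/\Lambda)=S+O(1). $$
\end{enumerate}
\end{thm}

For $\gamma=\mu=0$ and the fields \eqref{scaling}, the action in (2) is
\begin{equation}\label{Shat}
\begin{split}
S={}&\zeta^2\int_X\Big(\frac{\kappa^{-2}+2\hat h^2}2\hat R+\lambda\hat h^4\Big)d\hat v+\frac\zeta2\int_X|\partial\hat h|^2d\hat v\\
&+\int_X\big(\alpha_0\hat C_{\mu\nu\rho\sigma}\hat C^{\mu\nu\rho\sigma}+\tau_0\hat R^*\hat R^*\big)d\hat v .
\end{split}
\end{equation}
The remainder is thus smaller than every term of \eqref{Shat}, and smaller than the leading ones by a factor $\zeta^{-2}$.

\proof
(1) Put $w=y^2$. With the required values of the couplings, \eqref{sumrule} reads
\begin{equation}\label{weq}
w^2b(w)=\ell-(96g^2\zeta+2\fa')w,
\end{equation}
where
$$ b(w)=\frac{(\fa'+w)(24g^2\kappa^{-2}+\fc')-48(4g^2\mu^2+\fe')}{\Lambda^2(47w-\fa')}. $$
Since $\fb'>0$, also $\fa'>0$. So $b$ is continuous on $[0,\fa'/94]$ and bounded there uniformly in $\zeta$. At $w=0$ the right hand side of \eqref{weq} is the larger one. At $w=\ell/(48g^2\zeta)$ it is at most $-\ell$, while the left hand side is $O(\zeta^{-2})$. There is therefore a root in between, and \eqref{weq} shows that it has the stated size.

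Proposition \ref{sumprop} now provides $f_\zeta$. From \eqref{five} and the proof of that proposition,
$$ \beta_0=-\frac{48g^2\zeta+\fa'}{w},\qquad\beta_1=b(w)=O(1),\qquad\beta_2=O(\zeta),\qquad f_2=O(1),\qquad f_4=O(\zeta). $$
As $f_\zeta$ is affine in these numbers,
\begin{equation}\label{fsize}
\|f_\zeta\|_k=O(\zeta^2)\quad\text{for every }k .
\end{equation}
The value of $\alpha_0=-(94+2\beta_0)/(640g^2)$ follows from that of $\beta_0$.

\smallskip
(2) Let $\cH_1\subset\cH_F$ be spanned by the heavy right handed neutrino, the left handed neutrino to which it couples, and their conjugates. Let $\cH'$ be its orthogonal complement. Since $K_{12}=K_{13}=0$ and $H$ has a fixed direction, both are invariant under $D_F(H(x))$ at every point. The trace splits accordingly. With $\hbar=1/(\zeta\Lambda)$,
$$ D_A/\Lambda=\hbar\big(D_{\hat g}+\gamma_5\otimes\zeta D_F(H)\big). $$
We apply Lemma \ref{local} for the fixed metric $\hat g$, in a different way on each summand.

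On $\cH_1$ we take for $T$ the Majorana term, which has eigenvalues $1,-1,0,0$. The remaining endomorphism has entries $\zeta^{1/2}y\hat h/\sqrt2$, and is bounded in every $C^k$ norm because $y^2=O(\zeta^{-1})$. Changing the sign of the left handed states commutes with $T$ and sends $\hat h$ to $-\hat h$, so the odd terms $a_j$ vanish as before. The terms with $j\leq4$ are the contribution of $\cH_1$ to $S$, by the computation in Theorem \ref{coeffthm}. With $J=6$ and \eqref{fsize}, the remainder is $O(\hbar^2\zeta^2)=O(1)$.

On $\cH'$ we take $T=0$ and the endomorphism $\Phi'=\zeta D_F(H)|_{\cH'}$, which now includes the two lighter Majorana masses. Its $C^k$ norms are $O(\zeta^{1/2})$. The remainder after $J$ terms is therefore
$$ O\big(\zeta^{4-J}\cdot\zeta^{J/2}\cdot\zeta^2\big)=O(\zeta^{6-J/2}), $$
which is $O(1)$ for $J=12$. All terms with $j>4$ vanish, because $F$ is constant near $0$. The terms with $j\leq4$ give the polynomial expressions of \cite{CCM}. These agree with the contribution of $\cH'$ to the formulas of Theorem \ref{coeffthm}, since $F$ is constant on an interval containing $0$, $u_2$ and $u_3$. Adding the two summands proves (2).
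\endproof

\subsection{The spectral index and the tensor amplitude}

The Weyl term does not affect homogeneous and isotropic solutions, and $R^*R^*$ is topological. The background evolution of \eqref{Shat} is therefore that of \cite{BS}. We record its predictions in our normalization.

\begin{cor}\label{slowcor}
Let $\gamma=\mu=0$ in Theorem \ref{mainthm}, and put $\psi=2\zeta\kappa^2h^2$. The Einstein frame potential is
$$ V_E=\frac{\lambda}{4\zeta^2\kappa^4}\Big(\frac\psi{1+\psi}\Big)^2 . $$
To leading order in $1/\zeta$ and in slow roll, and before the Weyl correction, the spectral index, the tensor to scalar ratio and the scalar amplitude are
$$ n_s=1-\frac8{3\psi}-\frac{16}{3\psi^2},\qquad r=\frac{64}{3\psi^2},\qquad A_s=\frac{\lambda\,\psi^4}{128\pi^2\zeta^2(1+\psi)^2}. $$
The number of remaining e-folds is $N=\frac34\big(\psi-\psi_e-\log\frac{1+\psi}{1+\psi_e}\big)$, with $\psi_e=2/\sqrt3$. In particular $n_s\simeq1-2/N$ and $r\simeq12/N^2$.
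\end{cor}

\proof
For $\zeta\to\infty$ at fixed $\psi$, \eqref{Einstein} gives $\kappa\chi=\sqrt{3/2}\,\log(1+\psi)$. Then $\epsilon=4/(3\psi^2)$, and the second slow-roll parameter is $\eta=4(1-\psi)/(3\psi^2)$. Substitute these in $n_s=1-6\epsilon+2\eta$, $r=16\epsilon$, $A_s=\kappa^4V_E/(24\pi^2\epsilon)$ and $dN=\kappa\,d\chi/\sqrt{2\epsilon}$. Inflation ends at $\epsilon=1$.
\endproof

The Weyl term is not a free parameter here. Eliminating $h$ from the leading terms of \eqref{Shat} gives a Lorentzian action proportional to ${\rm Scal}+\alpha\,{\rm Scal}^2-\beta\,C^2$, with $\beta/\alpha=4\lambda\alpha_0/\zeta^2$. For such an action, with the Weyl term treated as a perturbation, Bianchi and Gamonal \cite{BG} find $r\simeq3(1-\beta/(6\alpha))(n_s-1)^2$. In our model this becomes
\begin{equation}\label{rWeyl}
r\simeq3\Big(1-\frac{48g^2\lambda}{5\ell}\Big)(n_s-1)^2 .
\end{equation}
The correction is small when $16g^2\lambda\ll\fb'$, as is the case for the measured Higgs mass.

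At $N\simeq56$ we get $n_s\simeq0.966$ and $r\simeq0.003$. These agree with $n_s=0.9684\pm0.0030$ from Planck, ACT and SPT \cite{SPT}, and with $r<0.036$ \cite{BK}. Adding DESI data raises the measured index to $0.9728\pm0.0027$ \cite{SPT}. Small higher order terms are known to produce shifts of this size in plateau models \cite{AAK}. In the spectral action such a term comes from a slope of $F$ at the origin.

\begin{cor}\label{tiltcor}
Let $G$ be smooth and supported in $[0,\delta)$, with $G(u)=u$ near $0$ and $\int G=\int uG=0$. Add $\theta\zeta G$ to the function $F$ of Theorem \ref{mainthm}, with $\theta$ a fixed real number. Then, on the configurations \eqref{scaling}, the spectral action is
$$ S+\frac{\theta\zeta\,\fh}{48\pi^2\Lambda^2}\int_Xh^6\,dv+O(\zeta), $$
where $\fh$ is defined as $\fb'$ is, with cubes in place of squares.
\end{cor}

\proof
The action is linear in $F$. For the function $G$, the terms with $j\leq4$ vanish on both $\cH_1$ and $\cH'$, by the moment and support conditions. The remainder on $\cH_1$ is $O(\zeta\hbar^2)$. On $\cH'$ only $a_6$ survives, and the remainder is $O(1)$ for large $J$.

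The part of $a_6$ without derivatives is $\tr(\Phi'^6)/(24\pi^2)$. Its part of degree six in $h$ gives the stated term. Every other term of $a_6$ has degree at most four in the Yukawa part of $\Phi'$, and contributes $O(\zeta\cdot\hbar^2\cdot\zeta^2)=O(\zeta)$.
\endproof

The potential is now multiplied by $1+\vartheta\psi$, where $\vartheta=\theta\fh/(96\pi^2\lambda\kappa^2\Lambda^2)$. For large $\psi$ and small $\vartheta\psi^2$, we have $\eta\simeq\frac23(\vartheta\psi-2/\psi)$ and $N\simeq\frac34(\psi-\vartheta\psi^3/6)$. To first order in $\vartheta$ this gives
\begin{equation}\label{tilt}
n_s\simeq1-\frac2N+\frac{64}{27}\,\vartheta N ,
\end{equation}
so that $\vartheta\simeq5\times10^{-5}$ reaches the higher value.

\section{Conclusions and open questions}

The conformal coupling of the Higgs field and the Higgs mass of $170$ GeV are not forced by the geometry of \cite{CCM}. Both follow from treating the Majorana masses as small compared with the cutoff scale. Once the dependence on these masses is kept, the same geometry gives Higgs inflation with controlled corrections. For nonnegative cutoff functions, on the other hand, it gives neither a light Higgs field nor negative gravity.

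The inflation theorem is an existence statement about the classical action, and it leaves several questions open.
\begin{itemize}
\item The cutoff function is tuned, and $|F(1)|$ is of order $\zeta^2$. We have no principle that selects it, and we do not explain the smallness of $\gamma_0$ or $\mu_0$.
\item The estimate at large field values covers gravity and the radial Higgs mode. Gauge fields are included only in Theorem \ref{coeffthm}, where $H$ is small compared with $\Lambda$.
\item We do not address loop corrections. As in \cite{BS}, the running quartic coupling must be positive at the scale of inflation, which depends on the top mass \cite{But}. The gauge couplings still unify only approximately.
\item The Weyl term is treated as a perturbation. Taken as exact, it would introduce a ghost, whose effect on inflation is studied in \cite{DKMT}.
\end{itemize}

\section{Appendix: sample values of the parameters}

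The following numbers come from the closed formulas above and are meant to show the size of the expansion parameters. We take $g=0.52$, a top Yukawa coupling $0.41$, $4\lambda=0.01$ and $\Lambda=5\times10^{17}$ GeV, and neglect the other Yukawa couplings in $\fa'$, $\fb'$ and $\fh$. Then $f_0\simeq18$, $\fa'\simeq0.50$, $\fb'\simeq0.085$ and $\ell\simeq0.074$.

At $\psi=80$, Corollary \ref{slowcor} gives $N\simeq56$, $n_s\simeq0.966$ and $r\simeq0.0033$. The factor in \eqref{rWeyl} lowers $r$ by about $9\%$. The amplitude $A_s=2.1\times10^{-9}$ gives
$$ \zeta\simeq2.4\times10^3,\qquad y\simeq1.1\times10^{-3},\qquad\beta_0\simeq-3\times10^{10},\qquad\Lambda/\zeta\simeq2\times10^{14}\text{ GeV}. $$
The last value is a usual see-saw scale for the two lighter neutrinos.

At horizon crossing $h\simeq3\times10^{17}$ GeV. The top mass is then about $0.18\,\Lambda$, which lies inside the flat part of $F$ if $\delta=1/4$. The Jordan frame Hubble rate is about $3\times10^{-4}\Lambda$, and the Dirac mass of the heavy neutrino is about $5\times10^{-4}\Lambda$. The shift \eqref{tilt} to $n_s\simeq0.973$ needs $F'(0)\simeq0.9$, about five percent of $f_0$.

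\end{document}
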